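\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\omd}{\omega_{\rm dual}}
\newcommand{\oms}{\omega_{\rm sim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{An Inhomogeneous Inheritance Principle\\ and Diophantine Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleinbock showed that the Diophantine exponent is constant almost everywhere on any connected analytic manifold, and that a non-degenerate submanifold of an affine subspace inherits the exponent of that subspace. For \emph{inhomogeneous} approximation with a prescribed shift, the picture has been much less complete. On non-extremal affine subspaces, only upper and lower bounds have been available.

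We prove both statements for every shift, for the ordinary and the uniform exponent, and for arbitrary systems of linear forms. We also give a formula for the exponents. It reduces to a closed expression on irrational hyperplanes, and its values are rational or infinite on manifolds defined over $\overline\Q$. The main tool is a two-sided analogue of quantitative non-divergence for affine lattices.
\end{abstract}

\section{Introduction}

Mahler's problem of 1932 asks whether a typical point of the curve $(x,\dots,x^n)$ is approximable to the same order as a typical point of $\R^n$. Sprind\v zuk answered it affirmatively, and Kleinbock \& Margulis \cite{KM} extended the answer to all non-degenerate manifolds. A manifold lying in a proper affine subspace may behave quite differently. The question then is whether it has a typical order of approximation at all, and if so, what determines that order. In the homogeneous setting this was answered by Kleinbock \cite{K03,K08,K10}. Our purpose is to answer it in the inhomogeneous setting. We first fix the exponents involved.

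\subsection{Diophantine exponents}

Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the distance to the nearest integer vector. Let $X\in\R^{m\times n}$ and $\theta\in\R^m$, and consider the system
\begin{equation}\label{sys}
\|Xq+\theta\|\le Q^{-w},\qquad 0<|q|\le Q,\qquad q\in\Z^n .
\end{equation}
The \emph{ordinary exponent} $\om(X,\theta)$ is the supremum of the $w>0$ for which (\ref{sys}) is soluble for arbitrarily large $Q$. The \emph{uniform exponent} $\widehat\om(X,\theta)$ is obtained by requiring solubility for all large $Q$. The \emph{multiplicative exponent} $\om^\times(X,\theta)$ is defined like $\om(X,\theta)$, with (\ref{sys}) replaced by
\begin{equation}\label{msys}
\prod_{j=1}^m\|X_jq+\theta_j\|\le Q^{-w},\qquad \prod_{i=1}^n\max\{1,|q_i|\}\le Q,\qquad q\in\Z^n\setminus\{0\},
\end{equation}
where $X_j$ is the $j$-th row of $X$. In these definitions the supremum of the empty set is $0$.

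A point of $\R^n$ can be read as a row, in which case $\theta\in\R$ and one speaks of \emph{dual} approximation. It can also be read as a column, in which case $\theta\in\R^n$ and one speaks of \emph{simultaneous} approximation. A manifold of matrices is \emph{extremal} if $\om(X,0)=n/m$ at almost all of its points.

\subsection{The homogeneous theory}

Let $\cL$ be an affine subspace of $\R^n$. A submanifold $\cM$ of $\cL$ is \emph{non-degenerate in $\cL$} if, at almost every point, the partial derivatives of a parameterisation up to some order are continuous near that point and span the direction of $\cL$. The following result is due to Kleinbock \cite{K08} in the dual case and to Zhang \cite{Z} in the simultaneous case.

\medskip
\noindent\textbf{Theorem KZ } {\it If $\cM$ is non-degenerate in $\cL$, then $\om(y,0)$ takes one and the same value for almost all $y\in\cM$ and for almost all $y\in\cL$.}
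\medskip

\noindent We denote this value by $\omd(\cL,0)$ or $\oms(\cL,0)$. The same papers evaluate it for the hyperplane
\begin{equation}\label{hyp}
\cL_a:=\{(x_1,\dots,x_{n-1},\,a_0+a_1x_1+\dots+a_{n-1}x_{n-1})\},\qquad n\ge2 .
\end{equation}
If $a=(a_0,\dots,a_{n-1})$ is read as a column and $\tau_0:=\max\{n,\om(a,0)\}$, then
\begin{equation}\label{homhyp}
\omd(\cL_a,0)=\tau_0\qquad\text{and}\qquad \oms(\cL_a,0)=\frac{\tau_0}{n+(n-1)\tau_0}\,.
\end{equation}
For systems of linear forms, Kleinbock \cite{K10} proved the following.

\medskip
\noindent\textbf{Theorem K } {\it On a connected analytic submanifold $\cM$ of $\R^{m\times n}$, the exponent $\om(X,0)$ is almost everywhere equal to its infimum over $\cM$.}
\medskip

\noindent Aka, Breuillard, Rosenzweig \& de Saxc\'e \cite{ABRS} showed that this value depends only on the linear relations that hold on $\cM$ between the minors of $X$. Breuillard \& de Saxc\'e \cite{BS} determined it for manifolds defined over $\overline\Q$.

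\subsection{The inhomogeneous theory}

For fixed $X$ and \emph{almost every} $\theta$, the ordinary and uniform inhomogeneous exponents are determined by the homogeneous exponents of the transpose of $X$; see Bugeaud \& Laurent \cite{BL}. This does not determine them for a prescribed shift. For prescribed shifts, Beresnevich \& Velani \cite{BV} showed that extremality, together with a contraction hypothesis on the measure, implies that $\om(X,\theta)=n/m$ almost everywhere. Their theorem covers non-degenerate manifolds. Related results for manifolds of matrices are in \cite{BKM}, and for affine subspaces satisfying a Diophantine condition in \cite{BGGV}.

Without extremality much less is known. Ghosh \& Marnat \cite{GM} obtained the first upper and lower bounds for affine subspaces and their non-degenerate submanifolds. To the best of our knowledge, the basic questions have remained open.

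\medskip
\noindent\textbf{Inhomogeneous inheritance problem. } {\it Fix $\theta$. Is $\om(X,\theta)$ constant almost everywhere on a connected analytic manifold? Does a non-degenerate submanifold of an affine subspace have the same exponent as the subspace? What is that exponent?}
\medskip

The homogeneous proofs rest on the fact that a typical point is the worst approximable one. This is false once a shift is present. For instance, if $\theta$ is irrational then $\om(y,\theta)=0$ for every rational row $y$, whereas $\om(y,\theta)=n$ for almost every row. The underlying reason is that a lattice with a short vector is dense in some directions and sparse in others. A translate of it may therefore be unusually close to the origin or unusually far away. Both possibilities have to be controlled.

\subsection{Main results}

We allow the shift to vary with the matrix. A \emph{family} $(X,\theta,\mu)$ consists of a locally finite Borel measure $\mu$ on an open set $U\subset\R^d$ and continuous maps $X:U\to\R^{m\times n}$ and $\theta:U\to\R^m$. Let $\pi(X,\theta)\in\R^M$ be the vector of all minors of the $m\times(n+1)$ matrix $(X\,|\,\theta)$, including the empty minor $1$. In \S\ref{fam} we define families \emph{of type $E$}, where $E$ is a linear subspace of $\R^M$. Roughly, $E$ is the span of the vectors $\pi(X(x),\theta(x))$, and $\mu$ satisfies the usual regularity conditions. No Diophantine condition is imposed.

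\begin{theorem}\label{t1}
Let $(X,\theta,\mu)$ be a family of type $E$ such that $\theta(x)\notin\Z^m$ almost everywhere. Then $\om(X(x),\theta(x))$ and $\widehat\om(X(x),\theta(x))$ are almost everywhere equal to constants $\om_E$ and $\widehat\om_E$, which depend only on $E$ and are given by $(\ref{formula})$ below. If, almost everywhere, no coordinate of $\theta(x)$ is an integer, then $\om^\times(X(x),\theta(x))$ is also almost everywhere equal to a constant depending only on $E$.
\end{theorem}

The next two statements answer the first two questions of the problem.

\begin{theorem}\label{t2}
Let $U$ be connected, let $X$ and $\theta$ be analytic, and suppose that $\theta$ is not a constant integer vector.
\begin{itemize}
\item[{\rm(A)}] The exponents $\om(X(x),\theta(x))$ and $\widehat\om(X(x),\theta(x))$ are constant Lebesgue almost everywhere. Their values depend only on the Zariski closure of the image of $(X,\theta)$.
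\item[{\rm(B)}] If this Zariski closure is defined over $\overline\Q$, then the two values coincide and lie in $\Q\cup\{\infty\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
Let $\cL$ be an affine subspace of $\R^n$ and let $\theta$ be any non-integer shift, in either the dual or the simultaneous setting. Then $\om(y,\theta)$ takes one and the same value almost everywhere on $\cL$, on every submanifold non-degenerate in $\cL$, and with respect to every friendly measure on $\cL$. The same holds for $\widehat\om(y,\theta)$, and for $\om^\times(y,\theta)$ if no coordinate of $\theta$ is an integer.
\end{theorem}

We may thus write $\omd(\cL,\theta)$ and $\oms(\cL,\theta)$. For hyperplanes the general formula simplifies to the following counterpart of (\ref{homhyp}).

\begin{theorem}\label{t4}
Let $a\in\R^n\setminus\Q^n$ and let $\cL_a$ be given by $(\ref{hyp})$.
\begin{itemize}
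\item[{\rm(A)}] For $\theta\in\R\setminus\Z$,
$$\omd(\cL_a,\theta)=\max\big\{n,\ \om\big(a,(\theta,0,\dots,0)\big)\big\}.$$
\item[{\rm(B)}] For $\theta\in\R^n\setminus\Z^n$ put $\eta:=\theta_n-a_1\theta_1-\dots-a_{n-1}\theta_{n-1}$. Let $\tau_\theta$ be the supremum of the $\tau>n$ for which
\begin{equation}\label{tausys}
|qa-p|\le q^{-\tau},\qquad \|q\eta\|\le q^{1-\tau/n}
\end{equation}
has infinitely many primitive solutions $(q,p)\in\Z\times\Z^n$ with $q\ge1$. Put $\tau_\theta:=n$ if there is no such $\tau$. Then
$$\oms(\cL_a,\theta)=\frac{\tau_\theta}{n+(n-1)\tau_\theta}\,,$$
read as $1/(n-1)$ if $\tau_\theta=\infty$. As $\theta$ varies, this takes every value in the closed interval from $1/n$ to $\oms(\cL_a,0)$.
\end{itemize}
\end{theorem}

The last assertion shows that the inhomogeneous exponent of a non-extremal hyperplane cannot be recovered from homogeneous exponents. In \S\ref{counter} we show that the obvious extension of part (A) to higher codimension is false.

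All of these results rest on Theorem~\ref{t5} of \S\ref{conc}. It says that, within a family of affine lattices, the logarithm of the distance to the origin is exponentially concentrated about an explicit number.

\section{Good functions and families of type $E$}\label{fam}

We use the terminology of \cite{KM,KLW}. Let $\Sigma$ be the support of $\mu$. All balls are open and centred in $\Sigma$, and $cB$ is the ball concentric with $B$ whose radius is $c$ times as large. For a function $f$ put
$$f^*_B:=\sup\{|f(x)|:x\in B\cap\Sigma\}.$$
The measure $\mu$ is \emph{$D$-Federer} on an open set $O$ if $\mu(3B)\le D\mu(B)$ whenever $3B\subset O$. A function $f$ is \emph{$(C,\alpha)$-good} on $O$ if
$$\mu\{x\in B:|f(x)|<\ve f^*_B\}\le C\ve^\alpha\mu(B)\qquad\text{for all balls }B\subset O\text{ and all }\ve>0 .$$
We always take $C\ge1$, so that constants are good. Given a family, we abbreviate $\pi(X(x),\theta(x))$ to $\pi(x)$.

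\begin{definition}\label{def}\rm
A family is \emph{of type $E$} if almost every point has a neighbourhood $O$ on which, for some positive $C$, $\alpha$ and $D$,
\begin{itemize}
\item[(i)] $\mu$ is $D$-Federer;
\item[(ii)] every linear form in $\pi(x)$ is $(C,\alpha)$-good;
\item[(iii)] for every ball $B\subset O$, the span of $\pi(B\cap\Sigma)$ is $E$.
\end{itemize}
\end{definition}

\subsection{Analytic manifolds: Theorem \ref{t1} implies Theorem \ref{t2}A}

Let $\mu$ be Lebesgue measure and let $E$ be the span of $\pi(U)$. Condition (i) is clear. The members of a finite-dimensional space of analytic functions are locally good with uniform constants \cite[\S2]{K10}, which gives (ii). A linear form in $\pi(x)$ that vanishes on a ball vanishes on all of $U$, which gives (iii). Finally, linear forms in $\pi$ are polynomials in $(X,\theta)$, so $E$ depends only on the Zariski closure of the image.

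\subsection{Affine subspaces: Theorem \ref{t1} implies Theorem \ref{t3}}

Let $y$ be a row or a column and let $\theta$ be constant. Then $\pi(y,\theta)$ is an affine function of $y$. Hence the span of $\pi(S,\theta)$ is the same space $E$ for every set $S$ whose affine hull is $\cL$.

Choose affine coordinates on $\cL$. A friendly measure on $\cL$ in the sense of \cite{KLW} is, by definition, locally Federer and decaying, and gives no mass to hyperplanes of $\cL$. The decaying property says that affine functions are good. Thus (i)--(iii) hold. For a parameterisation of a submanifold near a point of non-degeneracy, (ii) is \cite[Proposition 3.4]{KM}. Condition (iii) holds because non-degeneracy is an open condition. So all the families in Theorem~\ref{t3} have the same type $E$.

\section{Theorem \ref{t1} in terms of affine lattices}\label{ref}

Put $k:=m+n$ and
$$h(x):=\begin{pmatrix}I_m&X(x)\\0&I_n\end{pmatrix},\qquad b(x):=\begin{pmatrix}\theta(x)\\0\end{pmatrix}.$$
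For a positive diagonal matrix $g=\diag(g_1,\dots,g_k)$ let
$$\sigma(g):=2+\max_i|\log g_i|\qquad\text{and}\qquad \delta_x(g):=\min_{v\in\Z^k}\big|g\big(h(x)v+b(x)\big)\big| .$$
We now define a quantity, independent of $x$, with which $\delta_x(g)$ will be compared.

The letters $V$ and $W$ denote primitive subgroups of $\Z^k$, including $0$ and $\Z^k$. We write $\xi_V$ for the exterior product of a basis of $V$, with $\xi_0=1$. Every non-zero minor of $(h\,|\,b)$ is, up to sign, a minor of $(X\,|\,\theta)$. Hence, for fixed $g$, $V$ and $v\in\Z^k$, the multivectors
$$gh\,\xi_V\qquad\text{and}\qquad g\big(h\xi_V\wedge(hv+b)\big)$$
are linear functions of $\pi(X,\theta)$. Let $N(V)$ and $N(V,v)$ be the norms of the restrictions of these linear maps to $E$, with the convention that $N(0):=1$. Put $r(0):=0$ and
\begin{equation}\label{Delta}
r(V):=\max_{W\subsetneq V}\left(\frac{N(V)}{N(W)}\right)^{1/(\rk V-\rk W)},\qquad
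\Delta_E(g):=\inf_{V,\,v}\ \max\left\{r(V),\ \frac{N(V,v)}{N(V)}\right\}.
\end{equation}
Here $N(V,v)/N(V)$ stands for the typical distance from the origin to the affine span of $g(h(v+V)+b)$. The number $r(V)$ stands for the typical covering radius of $ghV$. For a single lattice, such an expression for the covering radius goes back to Kannan \& Lov\'asz \cite{KL}.

\begin{proposition}\label{p1}
Let $(X,\theta,\mu)$ be of type $E$. For almost every $x$ there is a $\kappa>0$ such that
\begin{equation}\label{compare}
\sigma(g)^{-\kappa}\Delta_E(g)\ \le\ \delta_x(g)\ \le\ \sigma(g)^{\kappa}\Delta_E(g)
\end{equation}
for all $g$ with $\sigma(g)$ sufficiently large.
\end{proposition}

\subsection{Proposition \ref{p1} implies Theorem \ref{t1}}

Let $g_{Q,w}:=\diag(Q^wI_m,\,Q^{-1}I_n)$. We claim that
\begin{equation}\label{formula}
\begin{aligned}
\om_E&=\sup\{w>0:\ \liminf_{Q\to\infty}\Delta_E(g_{Q,w})<\infty\},\\
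\widehat\om_E&=\sup\{w>0:\ \limsup_{Q\to\infty}\Delta_E(g_{Q,w})<\infty\},
\end{aligned}
\end{equation}
where again $\sup\emptyset=0$. Fix $x$ satisfying (\ref{compare}) with $\theta(x)\notin\Z^m$.

Suppose that $\Delta_E(g_{Q,w})$ is bounded for $Q$ in some unbounded set. For large $Q$ in this set, (\ref{compare}) provides $(p,q)\in\Z^m\times\Z^n$ with
$$|Xq+p+\theta|\ll Q^{-w}(\log Q)^\kappa,\qquad |q|\ll Q(\log Q)^\kappa .$$
Here $q\ne0$, because $\theta(x)\notin\Z^m$. Hence $\om(X(x),\theta(x))\ge w$. If the set contains all large $Q$, then also $\widehat\om(X(x),\theta(x))\ge w$.

Conversely, let $w'>w$ and choose $s>1$ with $sw<w'$. Whenever (\ref{sys}) is soluble with exponent $w'$, we have
$$\delta_x(g_{Q^s,w})\ll Q^{sw-w'}+Q^{1-s}.$$
By (\ref{compare}), $\Delta_E(g_{Q^s,w})\to0$ along these $Q$. This proves (\ref{formula}).

For the multiplicative exponent, let $x$ and $x'$ be points of two families of type $E$, possibly the same family. Assume that both satisfy (\ref{compare}) and that neither shift has an integer coordinate. Suppose that $q$ solves (\ref{msys}) at $x'$, with $w>0$ and $Q$ large. Choose positive numbers $\ve_j\le1$ with product $Q^{-w}$, each at least as large as the corresponding factor $\|X_jq+\theta_j\|$. Let $g$ have diagonal entries $1/\ve_j$ and $1/\max\{1,|q_i|\}$. Then $\sigma(g)\asymp\log Q$ and $\delta_{x'}(g)\le\sqrt k$. Two applications of (\ref{compare}) give $\delta_x(g)\le K$, where $K=(\log Q)^{O(1)}\ge1$. So at $x$ there is a $\tilde q\in\Z^n$ with
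$$\prod_j\|X_j\tilde q+\theta_j\|\le K^mQ^{-w},\qquad \prod_i\max\{1,|\tilde q_i|\}\le K^nQ .$$
For large $Q$ we have $\tilde q\neq0$, since $\prod_j\|\theta_j(x)\|>0$. Thus the exponent at $x$ is at least the exponent at $x'$. By symmetry the two are equal. \qed

\section{A concentration principle for affine lattices}\label{conc}

From now until the end of \S\ref{pf}, except in \S\ref{complete}, the maps $h$ and $b$ need not have the special form of \S\ref{ref}. Let $B\subset\R^d$ be a ball, let $\widetilde B:=3^{k+1}B$, and let
$$h:\widetilde B\to\GL_k(\R)\qquad\text{and}\qquad b:\widetilde B\to\R^k$$
be continuous. Put
$$\delta(x):=\min_{v\in\Z^k}|h(x)v+b(x)|,$$
$$\ell_V(x):=|h(x)\xi_V|,\qquad \ell_{V,v}(x):=|h(x)\xi_V\wedge(h(x)v+b(x))| .$$
Thus $\ell_V(x)$ is the covolume of $h(x)V$, and $\ell_{V,v}(x)/\ell_V(x)$ is the distance from $h(x)v+b(x)$ to the span of $h(x)V$. A star denotes the supremum over $B\cap\Sigma$. Define $r(V)$ and $\Delta$ as in (\ref{Delta}), with $\ell^*_V$ and $\ell^*_{V,v}$ in place of $N(V)$ and $N(V,v)$.

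\begin{theorem}[Concentration principle]\label{t5}
Given $d,k,C,\alpha$ and $D$, there are $C',\alpha'>0$ with the following property. Suppose that $\mu$ is $D$-Federer on $\widetilde B$ and that every linear combination of the minors of $(h\,|\,b)$ is $(C,\alpha)$-good on $\widetilde B$. Then, for $0<\ve<1$,
\begin{align}
\mu\{x\in B:\delta(x)>\ve^{-1}\Delta\}&\le C'\ve^{\alpha'}\mu(B),\label{up}\\
\mu\{x\in B:\delta(x)<\ve\Delta\}&\le C'\ve^{\alpha'}\mu(B).\label{low}
\end{align}
\end{theorem}

Nothing is assumed about the sizes of the covolumes. In particular, the lattices $h(x)\Z^k$ may all lie arbitrarily deep in the cusp.

\subsection{Theorem \ref{t5} implies Proposition \ref{p1}}\label{complete}

Almost all of $U$ is covered by countably many balls $B$ such that $\widetilde B$ lies in a neighbourhood $O$ as in Definition~\ref{def}. Fix one of them. The set $\pi(B\cap\Sigma)$ is bounded and spans $E$. Hence
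$$\sup_{x\in B\cap\Sigma}|T\pi(x)|\ \asymp\ \text{the norm of }T|_E$$
for all linear maps $T$, with implied constants depending only on $B$.

Apply Theorem~\ref{t5} to the pair $(gh,gb)$. Multiplication by $g$ only rescales the minors, so $C'$ and $\alpha'$ are independent of $g$. By the preceding display, the number $\Delta$ attached to this pair is $\asymp\Delta_E(g)$.

Let $g$ run over the diagonal matrices whose entries are integer powers of $2$, and take $\ve=\sigma(g)^{-(k+1)/\alpha'}$. The right-hand sides of (\ref{up}) and (\ref{low}) are summable over these $g$. The Borel--Cantelli lemma now gives (\ref{compare}) for such $g$. Both $\delta_x(g)$ and $\Delta_E(g)$ change by a bounded factor when each $g_i$ changes by a factor of at most $2$, so (\ref{compare}) follows in general. \qed

\section{Auxiliary results}

\begin{lemma}\label{good}
Let $f_1,\dots,f_l$ be $(C,\alpha)$-good on $O$.
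\begin{itemize}
\item[{\rm(a)}] The function $(f_1^2+\dots+f_l^2)^{1/2}$ is $(Cl^{\alpha/2},\alpha)$-good.
\item[{\rm(b)}] The product $f_1\cdots f_l$ is $(lC,\alpha/l)$-good.
\item[{\rm(c)}] For every ball $B\subset O$ we have $(f_1\cdots f_l)^*_B\ge(2lC)^{-l/\alpha}\prod_i(f_i)^*_B$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} For (a), apply the definition to the function $f_i$ with the largest supremum on the ball in question. For (b), note that if the product is less than $\ve$ times its supremum, then some $|f_i|$ is less than $\ve^{1/l}$ times its own supremum. For (c), the set where some $|f_i|$ is less than $(2lC)^{-1/\alpha}(f_i)^*_B$ has measure at most $\frac12\mu(B)$, so it does not contain all of $B\cap\Sigma$. \qed

We write $\lambda_i(\Lambda)$ for the successive minima of a lattice $\Lambda$. If $\Lambda$ has rank $j$ and dual lattice $\Lambda^\vee$, then
\begin{equation}\label{cov}
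\text{covering radius of }\Lambda\ \ll_j\ \lambda_j(\Lambda)\ \ll_j\ 1/\lambda_1(\Lambda^\vee);
\end{equation}
see \cite[Chapters VIII and XI]{Ca}. We also need the quantitative non-divergence estimate of \cite{KM,KLW}, in the form given in \cite[Theorem 2.2]{K08}.

\medskip
\noindent\textbf{Theorem QN } {\it Given $d,j,C,\alpha$ and $D$, there is a $C_1>0$ with the following property. Let $0<c\le1$, let $\mu$ be $D$-Federer on $3^jB$, and let $H:3^jB\to\GL_j(\R)$ be continuous. Suppose that for every non-zero primitive subgroup $W\subset\Z^j$, the covolume of $H(x)W$ is $(C,\alpha)$-good on $3^jB$ and has supremum at least $c^{\rk W}$ on $B\cap\Sigma$. Then, for $0<\ve\le c$,
$$\mu\{x\in B:\lambda_1(H(x)\Z^j)<\ve\}\le C_1(\ve/c)^\alpha\mu(B).$$}

\noindent We shall apply this to lattices of rank $j$ in $\R^k$ having a basis that varies continuously with $x$. In that case $H(x)$ is taken to be the positive square root of the Gram matrix of the basis.

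The final lemma is a quantitative form of the inhomogeneous transference argument of Beresnevich \& Velani \cite{BV}, which in turn develops Sprind\v zuk's method of essential and inessential domains. The use of maximal balls and Besicovitch's theorem follows \cite{KM}.

\begin{lemma}\label{sep}
Let $\mu$ be $D$-Federer on $9B$. Let $(\phi_i)$ be a countable collection of continuous, non-negative functions that are $(C,\alpha)$-good on $9B$ and satisfy $(\phi_i)^*_B\ge1$. For $0<\ve<\beta<1$, let $S$ be the set of $x\in B\cap\Sigma$ for which there is an index $i=i(x)$ such that
$$\phi_i(x)<\ve\qquad\text{and}\qquad\phi_j(x)\ge\beta\quad\text{for all }j\ne i .$$
Then $\mu(S)\ll_d CD^2(\ve/\beta)^\alpha\mu(B)$.
\end{lemma}

\noindent\emph{Proof.} For $x\in S$, let $B_x$ be the ball centred at $x$ whose radius is the distance from $x$ to the set $\{y\in9B\cap\Sigma:\phi_{i(x)}(y)\ge\beta\}$. This radius is positive by continuity. It is less than the diameter of $B$, since $(\phi_{i(x)})_B^*>\beta$. Thus $B_x\subset3B$ and $3B_x\subset9B$.

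On $B_x\cap\Sigma$ we have $\phi_{i(x)}<\beta$. Therefore every $y\in S\cap B_x$ has $i(y)=i(x)$. On the other hand, the supremum of $\phi_{i(x)}$ over $2B_x\cap\Sigma$ is at least $\beta$. It follows that
$$\mu(S\cap B_x)\le\mu\{y\in2B_x:\phi_{i(x)}(y)<\ve\}\le C(\ve/\beta)^\alpha\mu(2B_x)\le CD(\ve/\beta)^\alpha\mu(B_x).$$
By Besicovitch's covering theorem, countably many of the balls $B_x$ cover $S$ with multiplicity $O_d(1)$. The sum of their measures is $\ll_d\mu(3B)\le D\mu(B)$. \qed

\section{Proof of Theorem \ref{t5}}\label{pf}

In this section, implied constants depend only on $d,k,C,\alpha$ and $D$. The coordinates of $h\xi_V$ and of $h\xi_V\wedge(hv+b)$ are linear combinations of minors of $(h\,|\,b)$. By Lemma~\ref{good}(a), the functions $\ell_V$ and $\ell_{V,v}$ are therefore $(O(1),\alpha)$-good on $\widetilde B$.

\subsection{The upper tail}

Let $\rho>\Delta$. Choose $V$ and $v$ such that
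\begin{equation}\label{wit}
r(V)\le\rho\qquad\text{and}\qquad \ell^*_{V,v}\le\rho\,\ell_V^* .
\end{equation}
Put $\Lambda_x:=h(x)V$ and $j:=\rk V$. Restricting the minimum defining $\delta(x)$ to the coset $v+V$ gives
\begin{equation}\label{split}
\delta(x)\le\frac{\ell_{V,v}(x)}{\ell_V(x)}+\text{covering radius of }\Lambda_x .
\end{equation}
Outside a set of measure $\ll\ve^\alpha\mu(B)$ we have $\ell_V(x)\ge\ve\ell_V^*$. There the first term of (\ref{split}) is at most $\rho/\ve$.

If $j=0$ the second term vanishes, so assume that $j\ge1$. Consider the lattice
$$s(x)\Lambda_x^\vee,\qquad\text{where}\quad s(x):=\rho\,\ell_V(x)/\ell_V^* .$$
A primitive subgroup of $\Lambda^\vee_x$ of rank $i\ge1$ is the annihilator of $h(x)W$ for some $W\subset V$ of rank $j-i$. Its covolume is $\ell_W(x)/\ell_V(x)$. After scaling by $s(x)$, the covolume becomes
$$\rho^i\,\ell_W(x)\,\ell_V(x)^{i-1}\big/(\ell_V^*)^i .$$
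The scaling has removed the variable denominator. By Lemma~\ref{good}(b) this function is $(O(1),\alpha/k)$-good. By Lemma~\ref{good}(c) and (\ref{wit}), its supremum over $B\cap\Sigma$ is $\gg\rho^i\ell_W^*/\ell_V^*\ge1$.

Theorem QN now shows that $s(x)\lambda_1(\Lambda_x^\vee)\ge\ve$ outside a set of measure $\ll\ve^{\alpha/k}\mu(B)$. Since $s(x)\le\rho$ on $B\cap\Sigma$, it follows from (\ref{cov}) that the second term of (\ref{split}) is $\ll\rho/\ve$ outside this set. Rescaling $\ve$ by a constant, we obtain
$$\mu\{x\in B:\delta(x)>\rho/\ve\}\ll\ve^{\alpha/k}\mu(B).$$
Letting $\rho$ decrease to $\Delta$ gives (\ref{up}).

\subsection{The lower tail}

We may assume that $\Delta>0$. Let $0<\rho<\Delta$.

\medskip
\noindent\textbf{Step 1: choice of a sublattice. } As in the slope formalism for lattices \cite{Gr,BS}, choose $V$ so as to minimise $\rho^{-\rk V}\ell_V^*$. The minimum is attained, because at any fixed $x\in B\cap\Sigma$ only finitely many $V$ have $\ell_V(x)$ below a given bound. Thus
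\begin{equation}\label{min}
\ell_W^*\ge\rho^{\,\rk W-\rk V}\,\ell_V^*\qquad\text{for all }W .
\end{equation}
Taking $W\subsetneq V$ shows that $r(V)\le\rho<\Delta$. The definition of $\Delta$ then forces
\begin{equation}\label{far}
\ell_{V,v}^*>\rho\,\ell_V^*\qquad\text{for all }v\in\Z^k .
\end{equation}
In particular $V\ne\Z^k$.

\medskip
\noindent\textbf{Step 2: the homogeneous estimate. } Let $P_x$ be the orthogonal projection onto the orthogonal complement of $h(x)V$. Put
$$\Gamma_x:=s(x)P_xh(x)\Z^k,\qquad\text{where now}\quad s(x):=\ell_V(x)/(\rho\,\ell_V^*).$$
The primitive subgroups of $\Gamma_x$ of rank $i\ge1$ correspond to the subgroups $W\supset V$ of rank $\rk V+i$. Their covolumes are
$$s(x)^i\,\frac{\ell_W(x)}{\ell_V(x)}=\frac{\ell_W(x)\,\ell_V(x)^{i-1}}{(\rho\,\ell_V^*)^i}\,.$$
By Lemma~\ref{good} and (\ref{min}), these functions are $(O(1),\alpha/k)$-good and have suprema $\gg1$. Theorem QN gives
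\begin{equation}\label{hom}
\mu\{x\in B:\lambda_1(\Gamma_x)<2\beta\}\ll\beta^{\alpha/k}\mu(B)\qquad\text{for all }\beta>0 .
\end{equation}

\medskip
\noindent\textbf{Step 3: the inhomogeneous estimate. } For $v\in\Z^k/V$ let
$$\phi_v(x):=\frac{\ell_{V,v}(x)}{\rho\,\ell_V^*}=s(x)\,\big|P_x\big(h(x)v+b(x)\big)\big| .$$
These functions are continuous and $(O(1),\alpha)$-good, and $\phi_v^*\ge1$ by (\ref{far}). The shift $b(x)$ cancels when two of the projected vectors are subtracted. Hence
\begin{equation}\label{diff}
\phi_v(x)+\phi_{v'}(x)\ge\lambda_1(\Gamma_x)\qquad\text{for }v\ne v'\text{ in }\Z^k/V .
\end{equation}

Put $\beta:=\sqrt\ve$, and suppose that $x\in B\cap\Sigma$ and $\delta(x)<\ve\rho$. Since $s(x)\le1/\rho$, some $v$ satisfies $\phi_v(x)<\ve$. If another $v'$ satisfies $\phi_{v'}(x)<\beta$, then (\ref{diff}) places $x$ in the set appearing in (\ref{hom}). If not, then $x$ lies in the set $S$ of Lemma~\ref{sep}. Consequently
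$$\mu\{x\in B:\delta(x)<\ve\rho\}\ll\big(\ve^{\alpha/(2k)}+\ve^{\alpha/2}\big)\mu(B).$$
Letting $\rho$ increase to $\Delta$ gives (\ref{low}). This proves Theorem~\ref{t5}, and with it Theorems~\ref{t1}, \ref{t2}A and~\ref{t3}. \qed

\section{The exponents of affine subspaces}

Call $w>0$ \emph{admissible} if there are a sequence $Q\to\infty$ and pairs $(V,v)$, depending on $Q$, such that
\begin{equation}\label{adm}
r(V)\ll1\qquad\text{and}\qquad N(V,v)\ll N(V)
\end{equation}
for $g=g_{Q,w}$. By (\ref{formula}), the almost sure ordinary exponent is the supremum of the admissible $w$. Taking $W=0$ in the definition of $r(V)$ shows that (\ref{adm}) implies $N(V)\ll1$. As in \S\ref{complete}, the norms $N$ may be computed, up to constants, as suprema over the unit ball of parameters.

\subsection{Dual approximation: proof of Theorem \ref{t4}A}

Consider first a subspace of any dimension $s$ with $1\le s<n$, say
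$$\cL=\{(x,\tilde xA):x\in\R^s\},\qquad \tilde x:=(1,x),\qquad A\in\R^{(s+1)\times(n-s)} .$$
Let $\theta\notin\Z$ and put $\Theta:=(\theta,0,\dots,0)\in\R^{s+1}$. Write $v=(p,z)\in\Z^{s+1}\times\Z^{n-s}$, and use the linear coordinates $(u,z)$, where $u:=p+Az$. The first coordinate of $h(x)v+b$ is then $\tilde x\cdot(u+\Theta)$. Since $h(x)b=b$, adding $b$ simply replaces $u$ by $u+\Theta$.

Split a $j$-vector $\xi$ as $\xi'+\xi''$, where $\xi'$ consists of the components involving only the $z$-coordinates. Let $\iota_{\tilde x}$ denote contraction with the linear form $\tilde x\cdot u$. For bounded $x$, both $h(x)$ and its inverse are bounded. Separating the components of $h(x)\xi$ that involve the first coordinate, we get
$$|g_{Q,w}h(x)\xi|\asymp Q^{w+1-j}|\iota_{\tilde x}\xi|+Q^{-j}|\xi| .$$
The vectors $\tilde x$ span $\R^{s+1}$, and so
\begin{equation}\label{norm}
\sup_{|x|<1}|g_{Q,w}h(x)\xi|\ \asymp\ Q^{-j}|\xi'|+Q^{w+1-j}|\xi''| .
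\end{equation}
Together with (\ref{Delta}) and (\ref{formula}), this expresses $\omd(\cL,\theta)$ in terms of $A$ and $\theta$ alone.

For $V=0$ we have $N(0,v)\asymp Q^{-1}|z|+Q^w|u+\Theta|$. Hence every positive $w<\om(A,\Theta)$ is admissible. Conversely, if (\ref{adm}) holds with $V=0$ along a sequence, then $w\le\om(A,\Theta)$; here $z\ne0$ for large $Q$ because $\theta\notin\Z$.

Now let $\cL=\cL_a$, so that $A=a$ and $z$ is a scalar. By (\ref{norm}),
\begin{equation}\label{hnorm}
N(V)\asymp Q^{-1}|z_0|+Q^w|u_0|\ \ \text{ if }V=\Z(u_0,z_0),\qquad
N(V)\gg Q^{w+1-\rk V}\ \ \text{ if }\rk V\ge2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: $w=n$ is admissible. } Some coordinate of $a$ is irrational. Let $Q+1$ run over the denominators of its convergents. Then $\|za\|\gg1/Q$ for $0<|z|\le Q$. By (\ref{hnorm}), it follows that $N(W)\gg1$ for all $W$. For $V=\Z^{n+1}$ we have $N(V)\asymp1$ and $N(V,v)=0$, so (\ref{adm}) holds.

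\medskip
\noindent\textbf{Step 2: an admissible $w>n$ is at most $\om(a,\Theta)$. } By (\ref{hnorm}), we have $\rk V\le1$ for large $Q$. The case $V=0$ has been dealt with. So, after passing to a subsequence, let $V=\Z(u_0,z_0)$. Then $|u_0|\ll Q^{-w}$, and we may take $1\le z_0\ll Q$. Since $a\notin\Q^n$, we have $z_0\to\infty$.

Choose $v=(u,z)$ in its coset modulo $V$ so that $0\le z<z_0$. By (\ref{norm}) with $j=2$,
$$Q^{w-1}\,|z_0(u+\Theta)-zu_0|\ll N(V,v)\ll1 .$$
Since $w>1$ and $z_0\ll Q$, this yields
$$\|za+\Theta\|\le|u+\Theta|\ll Q^{1-w}z_0^{-1}+Q^{-w}\ll z_0^{-w}.$$
Again $z\ne0$ for large $Q$. Hence $\om(a,\Theta)\ge w$. \qed

\subsection{Simultaneous approximation: proof of Theorem \ref{t4}B}

Write $\lambda$ in place of $w$, so that $g=\diag(Q^\lambda I_n,Q^{-1})$ and $\det g=Q^{n\lambda-1}$. Let $V^\perp\subset\Z^{n+1}$ be the annihilator of $V$. The covolume of $ghV$ is $\det g$ times the covolume of ${}^t(gh)^{-1}V^\perp$. Up to the order and signs of the coordinates, ${}^t(gh)^{-1}$ is the matrix of the dual problem with $(Q^\lambda,1/\lambda)$ in place of $(Q,w)$. Hence (\ref{hnorm}) gives
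\begin{equation}\label{snorm}
N(V)\ \begin{cases}\ \gg Q^{\lambda\rk V}&\text{if }\rk V\le n-1,\\[0.5ex]
\ \asymp Q^{(n-1)\lambda-1}q+Q^{n\lambda}|qa-p|&\text{if }\rk V=n,\\[0.5ex]
\ \asymp Q^{n\lambda-1}&\text{if }\rk V=n+1 .\end{cases}
\end{equation}
In the middle line, $(q,p)$ is the primitive vector with $q\ge0$ such that $V^\perp$ is generated by $(-p_1,\dots,-p_{n-1},q,p_0)$. In that case $N(V,v)$ is comparable to $\det g$ times the absolute value of the scalar product of this generator with $v+b$. By primitivity,
\begin{equation}\label{snorm2}
\min_vN(V,v)\asymp Q^{n\lambda-1}\,\|q\theta_n-p_1\theta_1-\dots-p_{n-1}\theta_{n-1}\| .
\end{equation}
The last factor equals $\|q\eta\|+O(|qa-p|)$.

The value $\lambda=1/n$ is admissible. Indeed, take $V=\Z^{n+1}$ and let $Q^{1/n}$ run through the sequence used in Step~1 above.

Let $\lambda>1/n$. The choice $V=0$ cannot satisfy (\ref{adm}), since $N(0,v)\gg Q^\lambda$ for all $v$. To see this, vary $x_1$ if the last coordinate of $v$ is non-zero, and use $\theta\notin\Z^n$ otherwise. By (\ref{snorm}), only $\rk V=n$ remains. For such $V$ all proper subgroups satisfy $N(W)\gg1$, so $r(V)\ll1$ is equivalent to $N(V)\ll1$. In view of (\ref{snorm}) and (\ref{snorm2}), $\lambda$ is admissible if and only if, along a sequence $Q\to\infty$, there are primitive $(q,p)$ with
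\begin{equation}\label{three}
1\le q\ll Q^{1-(n-1)\lambda},\qquad |qa-p|\ll Q^{-n\lambda},\qquad \|q\eta\|\ll qQ^{-\lambda}+Q|qa-p| .
\end{equation}
As $a\notin\Q^n$, this forces $q\to\infty$, and therefore $\nu:=1-(n-1)\lambda>0$.

Put $\tau:=n\lambda/\nu$, so that $\lambda=\tau/(n+(n-1)\tau)$ and $\tau>n$. If (\ref{three}) holds, then $Q\gg q^{1/\nu}$. Consequently
$$|qa-p|\ll q^{-\tau}\qquad\text{and}\qquad\|q\eta\|\ll qQ^{-\lambda}+Q^{1-n\lambda}\ll q^{1-\lambda/\nu}=q^{1-\tau/n}.$$
The implied constants can be removed by decreasing $\tau$ slightly, so $\tau\le\tau_\theta$. Conversely, every solution of (\ref{tausys}) satisfies (\ref{three}) with $Q=q^{1/\nu}$. This proves the formula.

It remains to show that $\tau_\theta$ takes every value in $[n,\tau_0]$. Every real $\eta$ arises from some $\theta\notin\Z^n$, and $\eta=0$ gives $\tau_\theta=\tau_0$. For $\tau>n$, let $q\le q'$ be the denominators of two distinct primitive solutions of $|qa-p|\le q^{-\tau}$. Then
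$$1\le|qp'-q'p|\le2q'q^{-\tau},$$
so that $q'\ge\frac12q^\tau$. The sum of $q^{1-\tau/n}$ over these solutions therefore converges. By the Borel--Cantelli lemma, $\tau_\theta=n$ for almost every $\eta$.

Finally, let $n<\tau<\tau_0$, so that there are infinitely many such solutions. For large $q$, the condition
$$q^{1-\tau/n}\le\|q\eta\|\le2q^{1-\tau/n}$$
holds on closed intervals of length $q^{-\tau/n}$ which recur with period $1/q$. Since $q'\ge\frac12q^\tau$ and $n\ge2$, each of them contains one of the corresponding intervals for the next denominator $q'$. Hence some $\eta$ satisfies the condition for all large solutions. For this $\eta$ we have $\tau_\theta=\tau$. \qed

\subsection{An example in codimension two}\label{counter}

Theorem~\ref{t4}A suggests that $\omd(\cL,\theta)\le\max\{n,\om(A,\Theta)\}$ might hold for every $\cL$. This is not the case.

\begin{proposition}
There are a line $\cL\subset\R^3$ and a shift $\theta\notin\Z$ such that
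$$3<\om(A,\Theta)<\infty\qquad\text{and}\qquad\omd(\cL,\theta)\ge\om(A,\Theta)+1 .$$
\end{proposition}

\noindent\emph{Proof.} Fix an irrational $\zeta$. For $w>1$, the set of $\theta$ with $\om(\zeta,\theta)\ge w$ has Hausdorff dimension $1/w$; see \cite{Bu}. So we can choose $\theta\notin\Z$ with $w:=\om(\zeta,\theta)\in(3,\infty)$. There are $Q_l\to\infty$ and integers $0<|q_l|\le Q_l$ such that
$$q_l\zeta+\theta\equiv r_l\pmod1,\qquad|r_l|\le Q_l^{-w+o(1)} .$$
Put $e_l:=\lfloor(w+1)\log_2Q_l\rfloor$. After thinning the sequence we may assume that it is increasing and that $e_{l-1}=o(e_l)$. Let $\zeta':=\sum_l2^{-e_l}$ and $s_l:=2^{e_{l-1}}=Q_l^{o(1)}$. Then
$$s_l\zeta'=t_l+\ve_l,\qquad\text{where}\quad t_l\in\Z\quad\text{and}\quad\ve_l=Q_l^{-w-1+o(1)} .$$

Take $\cL:=\{(x,\zeta,\zeta'x)\}$. Here $A=\diag(\zeta,\zeta')$, and therefore $\om(A,\Theta)=\om(\zeta,\theta)=w$. Let $y\in\cL$ have $x\ne0$, and let $j$ be an integer nearest to $-r_l/(x\ve_l)$. The vector $q=(-jt_l,\,q_l,\,js_l)$ satisfies $0<|q|\le Q_l^{1+o(1)}$ and
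$$\|y\cdot q+\theta\|\le|r_l+jx\ve_l|\le|x|\ve_l .$$
Hence $\om(y,\theta)\ge w+1$. \qed

\section{Algebraic manifolds: proof of Theorem \ref{t2}B}

We use the parametric subspace theorem for manifolds \cite[Theorem 3]{BS}.

\medskip
\noindent\textbf{Theorem BS (Breuillard \& de Saxc\'e) } {\it Let $U$ be connected and let $H:U\to\GL_k(\R)$ be analytic, with the Zariski closure of $H(U)$ defined over $\overline\Q$. Let $(a_t)_{t\ge0}$ be a diagonal one-parameter semigroup. Then there are real numbers $\chi_1\le\dots\le\chi_k$ such that, for almost every $x$,
$$t^{-1}\log\lambda_i(a_tH(x)\Z^k)\to\chi_i\qquad(1\le i\le k).$$
Moreover, for each $c\notin\{\chi_1,\dots,\chi_k\}$ and all large $t$, the vectors $v\in\Z^k$ with $|a_tH(x)v|\le e^{ct}$ span a subspace which is independent of $t$ and has dimension $\#\{i:\chi_i<c\}$.}
\medskip

Let $h$ and $b$ be as in \S\ref{ref}, and let $a_t:=\diag(e^tI_m,I_n)$. Apply Theorem BS to $(h,a_t)$ and, for every rational $c$, to
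$$\widetilde h:=\begin{pmatrix}h&b\\0&1\end{pmatrix},\qquad\widetilde a_t:=\diag(a_t,e^{ct}).$$
Fix $x$ with $\theta(x)\notin\Z^m$ at which all of these conclusions hold, and drop it from the notation. Let $\chi_i$ be the numbers attached to $(h,a_t)$, and put $\chi_0:=-\infty$ and $\chi_{k+1}:=+\infty$.

For any fixed non-zero multivector $\xi$ we have $|a_t\xi|\asymp e^{lt}$ with $l\in\Z$. If $\chi_i<\chi_{i+1}$, then by Minkowski's second theorem $\chi_1+\dots+\chi_i$ is the growth rate of the covolume of a fixed sublattice, and so is an integer. Hence $\chi_1,\dots,\chi_k$ are rational.

Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $t^{-1}\log\delta_x(a_t)$. They lie in $[0,1]$. Comparing with (\ref{sys}) for $Q^{1+w}=e^t$, we see that
$$\om(X,\theta)=\gamma_-^{-1}-1\qquad\text{and}\qquad\widehat\om(X,\theta)=\gamma_+^{-1}-1 .$$
We must show that $\gamma_+=\gamma_-\in\Q$. Choose $j$ with $\chi_j\le\gamma_-<\chi_{j+1}$. If $j=k$, then (\ref{cov}) gives $\gamma_+\le\chi_k$ and we are done.

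Otherwise choose $\gamma_-<c<c'<\chi_{j+1}$, with $c$ rational and with $c'$ different from the numbers attached to $(\widetilde h,\widetilde a_t)$. Let $V\subset\Z^k$ be the primitive subgroup of rank $j$ whose span is the subspace that Theorem BS attaches to $(h,a_t)$ and $c$. Let $\widetilde V\subset\R^{k+1}$ be the subspace that it attaches to $(\widetilde h,\widetilde a_t)$ and $c'$.

Let $t\to\infty$ along a sequence realising $\gamma_-$, and let $v_t$ attain the minimum in $\delta_x(a_t)$. For large $t$ we have $|a_t(hv_t+b)|\le e^{ct}$, and so $(v_t,1)\in\widetilde V$. Also, $\widetilde V$ is spanned by integer vectors $(u_i,l_i)$ with
$$|a_t(hu_i+l_ib)|\le e^{c't}\qquad\text{and}\qquad|l_i|\le e^{(c'-c)t}.$$
Subtracting, we find that $|a_th(u_i-l_iv_t)|\le2e^{c't}$. Since $c'<\chi_{j+1}$, the vectors $u_i-l_iv_t$ lie in $V$. They span $\widetilde V\cap(\R^k\times\{0\})$. It follows that all $v_t$ with $t$ large in our sequence belong to a single coset $v+V$.

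The distance from $a_t(hv+b)$ to the span of $a_thV$ is
$$|a_t(h\xi_V\wedge(hv+b))|\big/|a_th\xi_V|\ \asymp\ e^{lt}$$
for some $l\in\Z\cup\{-\infty\}$. Along our sequence this is a lower bound for $\delta_x(a_t)$, so $\gamma_-\ge\max\{l,\chi_j\}$. On the other hand, (\ref{split}) and (\ref{cov}) apply for all $t$ and give $\gamma_+\le\max\{l,\chi_j\}$. Therefore $\gamma_-=\gamma_+=\max\{l,\chi_j\}\in\Q$. \qed

\section{Concluding remarks and open problems}

\noindent\textbf{Beyond exponents. } Proposition~\ref{p1} determines $\delta_x(g)$ up to a power of $\sigma(g)$, simultaneously for all diagonal $g$. In terms of (\ref{sys}), the uncertainty is a power of $\log Q$. A Khintchine-type theorem would require the sharp dependence on $\ve$ in (\ref{low}), which our argument does not provide.

\bigskip\noindent\textbf{Beyond hyperplanes. } Formula (\ref{formula}) applies in every codimension, but it involves sublattices of all ranks. The example of \S\ref{counter} shows that proper non-zero sublattices really do contribute. It would be interesting to know, for given $n$ and $s$, by how much $\omd(\cL,\theta)$ can exceed $\max\{n,\om(A,\Theta)\}$.

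\bigskip\noindent\textbf{Partly homogeneous shifts. } For the multiplicative exponent we assumed that no coordinate of $\theta$ is an integer. Without this assumption, $q=0$ makes the product in (\ref{msys}) vanish. To cover that case one would need a version of Theorem~\ref{t5} for an affine lattice from which a coset of a sublattice has been removed.

\end{document}
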